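\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}

\title{On odd covers of general graphs and of unions of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The odd cover problem of Babai and Frankl asks how many complete bipartite graphs are needed if each edge of $K_n$ is to lie in an odd number of them. After work of several groups of authors, its solution was recently completed by Huang, Yang, and Chen. We extend these results in two directions. First, we prove that every graph $G$ has an odd cover by at most $\nu(G)+1$ complete bipartite graphs, where $\nu(G)$ is the matching number. In particular, $\lfloor n/2\rfloor+1$ suffice for every graph of order $n$. This is best possible for each $n\ge 3$, and it answers a question of Buchanan et al., who asked whether even $(1-\epsilon)n$ suffice. Second, we determine the size of a smallest odd cover of every disjoint union of cliques. The answer is given by congruence conditions on the orders of the cliques, with exactly three exceptions.
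\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Graham and Pollak~\cite{GP}, a partition of the edges of $K_n$ into bicliques (complete bipartite graphs) has at least $n-1$ members. Babai and Frankl~\cite{BF} asked what happens when the edges are counted modulo $2$, and de Beaudrap~\cite{dB} raised the same question for arbitrary graphs. An \emph{odd cover} of a finite simple graph $G$ is a family of bicliques with vertices in $V(G)$ whose edge sets have symmetric difference $E(G)$. The least size of such a family is written $b_2(G)$.

Let $r_2(G)$ be the rank over $\F_2$ of the adjacency matrix of $G$. A biclique has rank at most $2$, and so
\begin{equation}\label{eq:rank}
b_2(G)\ge \frac{r_2(G)}{2}.
\end{equation}
An odd cover which attains this bound is called \emph{perfect}.

The value of $b_2(K_n)$ was found in stages. Radhakrishnan, Sen, and Vishwanathan~\cite{RSV} determined it for infinitely many $n$, and Buchanan et al.~\cite{B23} for $n\equiv 0,\pm1\pmod 8$. Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach, and Yin~\cite{B26} proved that $b_2(K_n)=\lceil n/2\rceil$ when $n\ge 3$ is odd or $n\equiv 18\pmod{24}$; the odd case was obtained independently by Leader and Tan~\cite{LT}. Huang, Yang, and Chen~\cite{HYC} settled the remaining cases.

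\begin{thm}[\cite{B23,B26,HYC,LT}]\label{thm:known}
Let $n\ge 2$. If $n\equiv 0,2\pmod 8$ and $n\ne 10$, then $b_2(K_n)=n/2$. Otherwise, $b_2(K_n)=\lfloor n/2\rfloor+1$.
\end{thm}

Much less has been known about other graphs. The general upper bounds in~\cite{B23,B26} are $r_2(G)$ and $n-\alpha(G)$, where $\alpha$ is the independence number, and both are $(1-o(1))n$ for almost all graphs of order $n$. The authors of~\cite{B26} asked whether there is an $\epsilon>0$ such that $b_2(G)<(1-\epsilon)n$ for all graphs of large order $n$, and they remarked that no graph with $b_2(G)>n/2+1$ was known. Our first theorem shows that there is none. Thus the upper bound in Theorem~\ref{thm:known} holds for every graph, and $\lfloor n/2\rfloor$ can even be replaced by the size $\nu(G)$ of a largest matching.

\begin{thm}\label{thm:matching}
Every graph $G$ satisfies $b_2(G)\le \nu(G)+1$. For each $n\ge 3$, the maximum of $b_2(G)$ over all graphs of order $n$ is $\lfloor n/2\rfloor+1$.
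\end{thm}

Our second theorem concerns disjoint unions of cliques. In~\cite{B26}, the value of $b_2$ is found when all of the cliques are odd, when they are even and come in isomorphic pairs, and for three copies of $K_{8k+2}$. We determine it in all cases.

\begin{thm}\label{thm:cliques}
Let $G=K_{n_1}+\dots+K_{n_t}$, where $t\ge1$ and every $n_i\ge 2$, so that $\nu(G)=\sum_i\lfloor n_i/2\rfloor$. Then $b_2(G)=\nu(G)$ if all of the following hold, and $b_2(G)=\nu(G)+1$ otherwise:
\begin{enumerate}[{\it (i)}]
\item some $n_i$ is even;
\item no $n_i$ is congruent to $3$ modulo $4$;
\item the number of $i$ with $n_i\equiv 4,5,\text{ or }6\pmod 8$ is even;
\item $G$ is not $K_{10}$, $K_9+K_2$, or $K_6+K_5$.
\end{enumerate}
\end{thm}

The case $t=1$ is Theorem~\ref{thm:known}, on which our proof does not rely. Along the way, we also address Questions 3, 4, and 5 of~\cite{B26}. (Numbered references to that paper follow its arXiv version of August 2024.)

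We use the following notation. We write $G+H$ for a disjoint union, $tG$ for $t$ disjoint copies of $G$, $\bar G$ for the complement of $G$, and $|G|$ for its order. The adjacency matrix of the graph under discussion is $A=(A_{uv})$, and all linear algebra is over $\F_2$. Sets of vertices are identified with their indicator vectors. We write $N(v)$ for the neighborhood of $v$ and $e(S)$ for the number of edges with both ends in $S$. A component is \emph{even} or \emph{odd} according to its order. A biclique may have an empty part; this has no effect on $b_2$.

In Section~\ref{sec:words}, we encode odd covers by words and record what we need about perfect odd covers. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:matching} and its consequences for complements. Section~\ref{sec:cliques} is devoted to Theorem~\ref{thm:cliques}: we prove that the four conditions are necessary in Subsection~\ref{sub:obstructions}, give our constructions in Subsection~\ref{sub:constructions}, and combine them in Subsection~\ref{sub:proof}.

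\section{Words and Even Cores}\label{sec:words}

We use the encoding of bicliques and tricliques by strings from~\cite[Section~3]{B23}, in slightly different notation. Let $\Sigma=\{0,x,y,z\}$ be a two-dimensional vector space over $\F_2$, so that $z=x+y$. Its elements are \emph{letters}, and the elements of $\Sigma^k$ are \emph{words} of length $k$. For letters $s$ and $t$, let $\ip st=1$ if $s$ and $t$ are distinct and nonzero, and let $\ip st=0$ otherwise. Let $Q(z)=1$ and $Q(0)=Q(x)=Q(y)=0$. Both functions extend to words by summing over the positions modulo $2$. The \emph{product} $\ip\cdot\cdot$ is then an alternating bilinear form, and
\[
Q(s+t)=Q(s)+Q(t)+\ip st .
\]

A \emph{labeling} of $G$ of length $k$ is a map $\phi\colon V(G)\to\Sigma^k$ such that $\ip{\phi(u)}{\phi(v)}=A_{uv}$ for all vertices $u$ and $v$. A word is \emph{proper} if it does not contain $z$, and a labeling is \emph{proper} if all of its words are. Given proper words for the vertices, let $X_i$ and $Y_i$ be the sets of vertices with $x$ and with $y$ in position $i$. The words form a labeling exactly when $(X_1,Y_1),\dots,(X_k,Y_k)$ is an odd cover. Hence $b_2(G)$ is the least length of a proper labeling of $G$.

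For $S\subseteq V(G)$, put $\phi(S)=\sum_{v\in S}\phi(v)$. If $\phi$ is a proper labeling, then $Q(\phi(v))=0$ for all $v$, and therefore
\begin{equation}\label{eq:Q}
Q(\phi(S))\equiv e(S),\qquad \ip{\phi(S)}{\phi(v)}\equiv |N(v)\cap S| \pmod 2 .
\end{equation}
If $M$ is the matrix with columns $X_1,Y_1,\dots,X_k,Y_k$, and $A_k$ is the direct sum of $k$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then
\begin{equation}\label{eq:decomp}
A=MA_kM^\T .
\end{equation}

Following~\cite{B26}, we call a nonzero vector in the kernel of $A$ an \emph{even core}. That is, an even core is a nonempty set in which every vertex of $G$ has an even number of neighbors. We also define
\[
\gamma(G)=\sum_{S\subseteq V(G)}(-1)^{e(S)},
\]
and note that $\gamma(G+H)=\gamma(G)\gamma(H)$. In the next lemma, the statement on even cores is from~\cite[Corollary~5]{B26}. The evaluation of $\gamma$ is the argument that Huang, Yang, and Chen~\cite{HYC} used for even cliques; it amounts to a comparison of Arf invariants.

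\begin{lem}\label{lem:perfect}
Suppose that a graph $G$ of order $n$ has a perfect odd cover with $k$ bicliques. Then $M$ has rank $2k$, each even core meets each partite set in an even number of vertices, and $\gamma(G)=2^{n-k}>0$.
\end{lem}

\begin{proof}
Since $A$ has rank $2k$, so does $M$, by~\eqref{eq:decomp}. Thus $MA_k$ is injective, and $AW=0$ implies $M^\T W=0$. The linear map $S\mapsto\phi(S)$ has matrix $M^\T$, so it takes each value in $\Sigma^k$ exactly $2^{n-2k}$ times. By~\eqref{eq:Q},
\[
\gamma(G)=2^{n-2k}\sum_{w\in\Sigma^k}(-1)^{Q(w)}=2^{n-2k}(3-1)^k . \qedhere
\]
\end{proof}

With $\ii=\sqrt{-1}$, we have $(-1)^{\binom j2}=\operatorname{Re}\big((1-\ii)\ii^j\big)$ for all $j\ge0$. As in~\cite{HYC}, the binomial theorem gives
\begin{equation}\label{eq:gammaK}
\gamma(K_m)=\operatorname{Re}\big((1-\ii)(1+\ii)^m\big)=2^{(m+1)/2}\cos\frac{(m-1)\pi}{4}.
\end{equation}
This is zero for $m\equiv3\pmod 4$, negative for $m\equiv4,5,6\pmod 8$, and positive otherwise.

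\section{General Graphs}\label{sec:general}

To prove Theorem~\ref{thm:matching}, we add two vertices at a time at the cost of one biclique, in which the two new vertices form a partite set. Bicliques of this shape were used for the graphs $2G$ in~\cite[Theorem~7]{B26}. In a general graph, such a step may give the wrong adjacency between the two new vertices. We correct this with an auxiliary word, which is not used up in the process.

A \emph{spare word} for a labeling $\phi$ is a word $p$ of the same length with $Q(p)=1$ and $\ip p{\phi(v)}=0$ for every vertex $v$. Let $\beta(G)$ be the least length of a proper labeling of $G$ that has a spare word. Appending $0$ to each word of a proper labeling makes $0\cdots0z$ a spare word, so $b_2(G)\le\beta(G)\le b_2(G)+1$. The graph with no vertices has $\beta=1$.

\begin{lem}\label{lem:step}
Let $a$ and $b$ be vertices of a graph $G$.
\begin{enumerate}[{\it (i)}]
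\item We have $\beta(G)\le\beta(G-a)+1$. If $a$ is isolated, then $\beta(G)\le\beta(G-a)$.
\item If $a\ne b$ and some even core of $G$ contains both $a$ and $b$, then $\beta(G)\le\beta(G-a-b)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For {\it (i)}, take a proper labeling of $G-a$ with a spare word $p$. If $a$ is isolated, give it the zero word. In general, give $a$ the word $0\cdots0x$, append $y$ to the words of its neighbors, and append $0$ to all other words and to $p$.

For {\it (ii)}, let $\phi$ be a proper labeling of $G'=G-a-b$ of length $k$ with a spare word $p$. Let $S\subseteq V(G')$ be such that $S\cup\{a,b\}$ is an even core of $G$. Since $p$ is orthogonal to $\phi(S)$, we have $Q(\phi(S)+p)=Q(\phi(S))+1$. We may therefore choose $w\in\{\phi(S),\phi(S)+p\}$ with
\[
Q(w)=A_{ab}.
\]
For either choice, $\ip pw=0$. Moreover, \eqref{eq:Q} and the definition of an even core give
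\[
\ip w{\phi(v)}\equiv|N(v)\cap S|\equiv A_{av}+A_{bv}\pmod 2\qquad\text{for all }v\in V(G').
\]

Write $w=w'+w''$ with $w'\in\{0,x\}^k$ and $w''\in\{0,y\}^k$. These two words are proper, so $\ip{w'}{w''}=Q(w)=A_{ab}$. By the last display, we can define $c_v\in\F_2$ for $v\in V(G')$ by
\[
c_v=A_{av}+\ip{w'}{\phi(v)}=A_{bv}+\ip{w''}{\phi(v)}.
\]
Now assign the following proper words of length $k+1$:
\[
\psi(a)=(w',x),\qquad \psi(b)=(w'',x),\qquad \psi(v)=(\phi(v),c_vy)\quad\text{for }v\in V(G').
\]
The last position contributes nothing to the product of two vertices of $G'$, or to the product of $a$ and $b$. It contributes $c_v$ to the product of $v\in V(G')$ with $a$ and with $b$. Hence $\psi$ is a labeling of $G$.

Finally, since $\ip pw=0$, the products $\ip p{w'}$ and $\ip p{w''}$ have a common value $c$. The word $p'=(p,cy)$ satisfies $Q(p')=1$ and is orthogonal to $\psi(v)$ for all $v\in V(G')$. Its product with each of $\psi(a)$ and $\psi(b)$ is $c+c=0$. So $p'$ is a spare word for $\psi$.
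\end{proof}

\begin{prop}\label{prop:union}
For all graphs $G$ and $H$, we have $\beta(G+H)\le\beta(G)+\lfloor |H|/2\rfloor$.
\end{prop}

\begin{proof}
We use induction on $|H|$, the case $|H|=0$ being trivial. If $|H|$ is even and positive, delete any vertex of $H$ and apply Lemma~\ref{lem:step}{\it (i)}; note that $\lfloor(|H|-1)/2\rfloor+1=|H|/2$.

If $|H|$ is odd, then the adjacency matrix of $H$ is an alternating matrix of odd order, and is therefore singular. So $H$ has an even core $W$, which is also an even core of $G+H$. If $|W|=1$, its vertex is isolated, and we delete it at no cost by Lemma~\ref{lem:step}{\it (i)}. Otherwise, we delete two vertices of $W$ and apply Lemma~\ref{lem:step}{\it (ii)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
By the Tutte--Berge formula~\cite{Berge}, there is a set $U\subseteq V(G)$ such that the components $H_1,\dots,H_s$ of $G-U$ satisfy
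\[
\nu(G)=|U|+\sum_{j=1}^s\lfloor |H_j|/2\rfloor .
\]
Starting from the graph with no vertices, $s$ applications of Proposition~\ref{prop:union} give $\beta(G-U)\le1+\sum_j\lfloor|H_j|/2\rfloor$. Restoring the vertices of $U$ by Lemma~\ref{lem:step}{\it (i)}, we obtain $b_2(G)\le\beta(G)\le\nu(G)+1$.

For $n\ge3$, consider $K_3+\frac{n-3}2K_2$ if $n$ is odd and $K_4+\frac{n-4}2K_2$ if $n$ is even. This graph has rank $2\lfloor n/2\rfloor$, and $\gamma\le0$ by~\eqref{eq:gammaK}. By Lemma~\ref{lem:perfect}, it requires $\lfloor n/2\rfloor+1$ bicliques.
\end{proof}

The gap between $b_2$ and the bound~\eqref{eq:rank} can be arbitrarily large~\cite{B23}. For graphs of largest possible rank, however, Theorem~\ref{thm:matching} and Lemma~\ref{lem:perfect} leave only two values.

\begin{cor}\label{cor:fullrank}
If $G$ has order $n$ and $r_2(G)\ge n-1$, then $b_2(G)$ is $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$, and it is the latter whenever $\gamma(G)\le0$.
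\end{cor}

Question~4 of~\cite{B26} asks for upper bounds on $b_2(G)+b_2(\bar G)$, and Theorem~\ref{thm:matching} gives $2\lfloor n/2\rfloor+2$. Question~3 asks, in part, whether $b_2(G+\bar G)\le n$ for all graphs of order $n$. This is true for odd $n$, but not in general.

\begin{prop}\label{prop:complement}
Every graph $G$ of order $n$ satisfies $b_2(G+\bar G)\le2\lfloor n/2\rfloor+1$. Equality holds when $G$ is the path $P_{10}$ on ten vertices.
\end{prop}

\begin{proof}
The inequality follows from Theorem~\ref{thm:matching}. The path $P_{10}$ has rank $10$ and splits into five stars, so $\gamma(P_{10})>0$ by Lemma~\ref{lem:perfect}.

Let $f_j$ and $g_j$ be the sums of $\ii^{|S|}(-1)^{e(S)}$ over the sets $S\subseteq V(P_j)$ which respectively omit and contain the last vertex. Then $(f_1,g_1)=(1,\ii)$ and $(f_{j+1},g_{j+1})=(f_j+g_j,\ \ii f_j-\ii g_j)$. Three steps multiply $(1,\ii)$ by $2+2\ii$, so $f_{10}+g_{10}=(2+2\ii)^3(1+\ii)=-32$. Hence
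\[
\gamma(\bar P_{10})=\operatorname{Re}\big((1-\ii)(f_{10}+g_{10})\big)=-32 .
\]
For any graph $H$, expanding the square gives $\gamma(H)^2=2^{|H|}\sum_{W\in\ker A}(-1)^{e(W)}$. This is $0$ or $2^{|H|}|\ker A|$, because $e$ is linear modulo $2$ on $\ker A$. Thus $\bar P_{10}$ has rank $10$. So $P_{10}+\bar P_{10}$ has rank $20$ and $\gamma<0$, and Corollary~\ref{cor:fullrank} applies.
\end{proof}

\section{Disjoint Unions of Cliques}\label{sec:cliques}

In this section, a \emph{union of cliques} is a graph whose components are complete. We allow isolated vertices, which affect none of $b_2$, $r_2$, and $\nu$. We call a union of cliques \emph{admissible} if it satisfies conditions {\it (i)}--{\it (iii)} of Theorem~\ref{thm:cliques}, and \emph{exceptional} if, apart from isolated vertices, it is one of the three graphs in {\it (iv)}.

The adjacency matrix of $K_m$ satisfies $A^2=I$ if $m$ is even. If $m$ is odd, it satisfies $A^2=A$, and the whole vertex set is the only even core. Consequently, every union of cliques $G$ satisfies $A^3=A$ and $r_2(G)=2\nu(G)$. By~\eqref{eq:rank} and Theorem~\ref{thm:matching}, $b_2(G)$ is $\nu(G)$ or $\nu(G)+1$. It remains to show that a union of cliques with at least one edge has a perfect odd cover if and only if it is admissible and not exceptional.

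\subsection{Obstructions}\label{sub:obstructions}

The following lemma extends parity conditions found in Theorems~12 and~17 of~\cite{B26}.

\begin{lem}\label{lem:parity}
Let $(X_1,Y_1),\dots,(X_k,Y_k)$ be a perfect odd cover of a union of cliques $G$, where $k\ge1$.
\begin{enumerate}[{\it (i)}]
\item Each partite set meets each odd component in an even number of vertices.
\item The graph $G$ has an even component.
\item If $G$ has exactly one even component $K$, then each partite set meets $K$ in an odd number of vertices, and for $i\ne j$, each of $X_i,Y_i$ meets each of $X_j,Y_j$ in an odd number of vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Odd components are even cores, so {\it (i)} follows from Lemma~\ref{lem:perfect}. By~\eqref{eq:decomp}, the identity $A^3=A$ reads $MA_k(M^\T AM)A_kM^\T=MA_kM^\T$. Since $M$ has full column rank and $A_k^2=I$, we obtain $M^\T AM=A_k$. Also, $A=I+\sum_K KK^\T$, where $K$ runs over the indicator vectors of the components. In view of {\it (i)}, two partite sets $X$ and $Y$ therefore satisfy
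\[
|X\cap Y|+\sum_{K\text{ even}}|X\cap K|\,|Y\cap K|\equiv
\begin{cases}1&\text{if they belong to the same biclique,}\\0&\text{if they belong to different bicliques,}\end{cases}
\]
modulo $2$. As $X_i\cap Y_i=\varnothing$, the first case gives {\it (ii)} and the first claim of {\it (iii)}. The second case then gives the rest.
\end{proof}

\begin{prop}\label{prop:necessary}
A union of cliques with at least one edge and a perfect odd cover is admissible and not exceptional.
\end{prop}

\begin{proof}
Lemma~\ref{lem:parity}{\it (ii)} gives condition {\it (i)} of Theorem~\ref{thm:cliques}. Since $\gamma$ is positive by Lemma~\ref{lem:perfect} and is multiplicative over components, \eqref{eq:gammaK} gives conditions {\it (ii)} and {\it (iii)}.

Suppose that an exceptional graph has a perfect odd cover $(X_1,Y_1),\dots,(X_5,Y_5)$. We may assume that the graph has $11$ vertices and consists of an even component $K$ and an odd component $L$. By Lemma~\ref{lem:parity}, every partite set has odd size, and, modulo $2$,
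\[
\binom{|X_1|}2=e(X_1)+|X_1\cap K|\,|X_1\cap L|\equiv e(X_1)\equiv\sum_{j=2}^5|X_1\cap X_j|\,|X_1\cap Y_j|\equiv0 .
\]
Thus $|X_1|\equiv1\pmod4$. Since $X_1$ meets both $X_2$ and $Y_2$, we get $|X_1|\ge5$, and similarly $|Y_1|\ge5$. Each of $X_2$ and $Y_2$ has odd size and meets $X_1\cup Y_1$ in an even number of vertices, so each has a vertex outside $X_1\cup Y_1$. This requires $12$ vertices, a contradiction.
\end{proof}

\subsection{Constructions}\label{sub:constructions}

For $c\in\{0,x,y\}$, let $\sigma_c$ be the permutation of $\Sigma$ which exchanges $0$ and $c$ and fixes the other letters; thus $\sigma_0$ is the identity. Inspection of the six pairs of distinct letters shows that
\begin{equation}\label{eq:sigma}
\ip{\sigma_c s}{\sigma_c t}=\ip st+\ip sc+\ip tc\qquad\text{for all }s,t\in\Sigma .
\end{equation}

To \emph{inflate} a vertex $u$ to $K_m$ is to replace it by $m$ pairwise adjacent copies, each adjacent to all former neighbors of $u$. The next lemma is our main tool. Its blocks are small relatives of the skew-symmetric sign matrices in~\cite{RSV,B23,B26}. The point here is that they can be inserted into an arbitrary labeling, proper or not.

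\begin{lem}\label{lem:inflate}
Let $\phi$ be a labeling of $G$ of length $k$, and let $u\ne v$ be vertices with the same letter $c$ in position $i$. Put $m=3$ if $c=z$, and $m=5$ otherwise. Then the graph obtained by inflating both $u$ and $v$ to $K_m$ has a labeling of length $k+m-1$. It is obtained by replacing position $i$ with a block of $m$ positions, which is proper for the copies of $u$ and $v$, and in which every other vertex repeats its old letter $m$ times.
\end{lem}

\begin{proof}
If $c=z$, let $f=0xy$ and $g=0yx$. Otherwise, obtain $f$ and $g$ by applying $\sigma_c$ to every letter of $0xxyy$ and of $0yyxx$. In both cases, $f$ and $g$ are proper, and we claim that:
\begin{enumerate}[(a)]
\item the letters of $f$ sum to $c$, as do the letters of $g$;
\item two distinct cyclic shifts of $f$ have product $1$, and the same holds for $g$;
\item a cyclic shift of $f$ and a cyclic shift of $g$ have product $0$.
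\end{enumerate}
Part (a) is clear. Suppose that $c\in\{z,0\}$. For (b), it suffices to note that
\[
\ip{0xy}{y0x}=\ip{0xxyy}{y0xxy}=\ip{0xxyy}{yy0xx}=1 .
\]
For (c), observe that $g$ is obtained from $f$ by exchanging $x$ and $y$. Equal shifts of $f$ and $g$ thus have product $m-1\equiv0$, and by (b), unequal shifts have product $(m-2)-1\equiv0$. The cases $c\in\{x,y\}$ follow from the case $c=0$ by~\eqref{eq:sigma}, because the letters of $0xxyy$ and of $0yyxx$ sum to $0$.

In the new block, give the copies of $u$ the $m$ cyclic shifts of $f$, and give the copies of $v$ those of $g$. Outside the block, each copy keeps the word of its original. Two copies of the same vertex have product $1$, by (b). For any other pair, the block contributes exactly what position $i$ did before. Indeed, for a copy of $u$ and a copy of $v$, it contributes $0=\ip cc$, by (c). For a copy and an old vertex with letter $s$, it contributes $\ip cs$, by (a). For two old vertices, the claim holds because $m$ is odd.
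\end{proof}

The next lemma is an instance of Seidel switching. It exploits the symmetry between $X_i$, $Y_i$, and the remaining vertices, which also underlies the results on $3$-graphs in~\cite{LT,HYC}.

\begin{lem}\label{lem:switch}
Let $\phi$ be a labeling of a union of two cliques, and let $S$ be a set of vertices of odd size such that $w=\phi(S)$ is proper. Applying $\sigma_{w_i}$ in position $i$, for every $i$, gives a labeling of the union of a clique on $S$ and a clique on the remaining vertices. The occurrences of $z$ are unchanged.
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of one of the original cliques, so that $A_{uv}=1+\chi(u)+\chi(v)$ for $u\ne v$. Since $|S|$ is odd,
\[
\ip{\phi(v)}w=\sum_{u\in S\setminus\{v\}}\big(1+\chi(u)+\chi(v)\big)=\kappa+\chi(v)+1_S(v),
\]
where $\kappa$ does not depend on $v$. By~\eqref{eq:sigma}, the new product of distinct vertices $u$ and $v$ is $A_{uv}+\ip{\phi(u)}w+\ip{\phi(v)}w=1+1_S(u)+1_S(v)$.
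\end{proof}

We now construct the small cases from which all others will be grown.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Target & Words\\ \hline
$K_8$ & $\{zx,\ zy,\ x0,\ y0\}$\\
$K_4+K_5$ & $\{zx,\ 0y\}$,\quad $\{z0,\ xy,\ yy\}$\\
$2K_6$ & $\{z0,\ xz\}$,\quad $\{0z,\ zx\}$\\
$K_9+2K_2$ & $\{xzyy,\ yzxx,\ yy0x,\ 0yyy,\ x0x0\}$,\\
 & $\{xxx0,\ yyy0\}$,\quad $\{xx0x,\ 0xxy\}$\\
$K_{17}+K_2$ & $\{xzy00,\ 0zxy0,\ 00xzy,\ y00zx,$\\
 & $\phantom{\{}xx0yy,\ yxxy0,\ 00xx0,\ 0yyxx,\ 0y0y0\}$,\\
 & $\{xxxxx,\ yyyyy\}$
\end{tabular}
\medskip
\caption{Five labelings of unions of cliques. Each word containing $z$ will be inflated to a triangle.}
\label{tab:seeds}
\end{table}

\begin{prop}\label{prop:seeds}
The following graphs have perfect odd covers:
\begin{enumerate}[{\it (i)}]
\item $K_8$, $K_4+K_5$, $2K_6$, $K_9+2K_2$, and $K_{17}+K_2$;
\item $K_{18}$, $K_{14}+K_5$, $K_{10}+K_9$, and $K_6+K_{13}$;
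\item $K_2+2K_5$ and $K_{10}+K_2$;
\item $K_{10}+2K_5$ and $K_6+3K_5$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it (i)} For each target in Table~\ref{tab:seeds}, two distinct words have product $1$ if they lie in the same pair of braces, and product $0$ otherwise. To check this, count the positions in which the two letters are distinct and nonzero. So each entry is a labeling of a union of cliques. No word contains $z$ twice, and in each position, $z$ occurs in exactly two words or in none. Apply Lemma~\ref{lem:inflate} with $c=z$ to each position in which $z$ occurs. This inflates every word containing $z$ to a triangle and yields a proper labeling of the target. The resulting lengths are $4,4,6,6,9$, which are the matching numbers of the targets.

{\it (ii)} In the last entry of the table, the following sums of an odd number of words are proper:
\begin{align*}
&xxxxx,\\
&xzy00+00xx0+xxxxx=0yy0x,\\
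&xzy00+0zxy0+00xzy=x0yxy,\\
&xzy00+0zxy0+00xzy+y00zx+yyyyy=xy00x.
\end{align*}
Apply Lemma~\ref{lem:switch} with $S$ the set of summands, and then inflate as in {\it (i)}. The set $S$ becomes a clique of order $1$, $5$, $9$, or $13$, and the rest of the $19$ vertices form a second clique. The labeling is proper and has length $9$.

{\it (iii)} Apply Lemma~\ref{lem:inflate} with $c=0$ to the last two words in the labeling $x,y,0,0$ of $K_2+2K_1$, and to the last two words in the labeling $x0,y0,0x,0y$ of $2K_2$. The resulting lengths are $5$ and $6$.

{\it (iv)} Let $G_1$ be $K_8$ or $K_4+K_5$, let $K$ be its even component, and let $\phi_1$ be its proper labeling of length $4$ from {\it (i)}. The table shows that $\phi_1(u)$ has an odd number of nonzero letters exactly when $u\in K$. That is, $\ip{\phi_1(u)}{zzzz}=1_K(u)$. Let $\phi_2$ be the labeling of $G_2=K_2+2K_5$ from {\it (iii)}, in which the vertices $a$ and $b$ of $K_2$ have the words $xxxxx$ and $yyyyy$. Put $s=xy000$, and define
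\[
\lambda_u=\ip{\phi_1(u)}{xxxx}\quad(u\in V(G_1)),\qquad \mu_v=\ip s{\phi_2(v)}\quad(v\in V(G_2)).
\]
Note that $\mu_a=\mu_b=1$. Assign proper words of length $9$ by
\[
\begin{aligned}
\psi(u)&=(\phi_1(u),\ \lambda_u s)&&\text{for }u\in V(G_1),\\
\psi(v)&=(yyyy,\ \phi_2(v))&&\text{for }v\in\{a,b\},\\
\psi(v)&=(\mu_v\cdot xxxx,\ \phi_2(v))&&\text{for }v\in V(G_2)\setminus\{a,b\}.
\end{aligned}
\]
Products within $G_1$ and within $G_2$ are unchanged, as $\ip ss=\ip{xxxx}{yyyy}=0$. The product of $u\in V(G_1)$ with $a$ or $b$ is $\ip{\phi_1(u)}{yyyy}+\lambda_u=1_K(u)$. Its product with any other $v\in V(G_2)$ is $\mu_v\lambda_u+\lambda_u\mu_v=0$. Thus $\psi$ labels the graph obtained from $G_1+G_2$ by merging $K$ and $\{a,b\}$ into one clique, which is $K_{10}+2K_5$ or $K_6+3K_5$. Both have matching number $9$.
\end{proof}

\begin{lem}\label{lem:grow}
Let $G$ be a union of cliques with exactly one even component. If $G$ has a perfect odd cover, then so does any union of cliques obtained from $G$ by
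\begin{enumerate}[{\it (i)}]
\item adding eight vertices to a component of order at least $4$, or
\item adding four vertices to each of two distinct components, provided that these are not a $K_2$ and a $K_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Both operations increase $\nu$ by $4$. Fix a proper labeling of $G$ of length $\nu(G)$. By Lemma~\ref{lem:inflate}, it suffices to find two vertices which have the same letter in some position and which lie in the given component, or one in each of the two given components. For {\it (i)}, such vertices exist because only three letters are in use.

For {\it (ii)}, we use Lemma~\ref{lem:parity}. Every odd component contains the letter $0$ in every position, which settles the case of two odd components. The even component $K$ contains both $x$ and $y$ in every position. This settles the case of $K$ and an odd component with an edge, since the latter contains a nonzero letter somewhere. The remaining case is that of an isolated vertex, whose word is zero, together with $K$, where $|K|\ge4$. Here we need some word in $K$ to contain $0$. If there were none, every biclique would contain an even number of edges of any given triangle in $K$, which is impossible in an odd cover.
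\end{proof}

\subsection{Completing the classification}\label{sub:proof}

We first treat graphs with one even component, and then reduce the general case to this one.

\begin{prop}\label{prop:oneeven}
Let $G$ be an admissible union of cliques which is not exceptional and has exactly one even component. Then $G$ has a perfect odd cover.
\end{prop}

\begin{proof}
We use induction on $\nu(G)$, adding and discarding isolated vertices freely. A \emph{reduction} of $G$ is the reverse of an operation in Lemma~\ref{lem:grow}. It removes eight vertices from a component of order at least $12$, or four vertices from each of two components of order at least $5$ which are not a $K_6$ and a $K_5$. A reduction preserves admissibility and the number of even components, and it lowers $\nu$ by $4$.

Suppose that $G$ has no reduction. Since $G$ is not $K_6+K_5$, it has at most one component of order at least $5$, and no component of order at least $12$. The admissible graphs of this kind with one even component are $K_2$, $K_8$, $K_4+K_5$, $K_{10}$, and $K_2+K_9$. The first is a biclique, the next two appear in Proposition~\ref{prop:seeds}, and the last two are exceptional.

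Now suppose that $G$ has a reduction. By induction and Lemma~\ref{lem:grow}, we are done unless the reduced graph is exceptional. Every exceptional graph has $\nu=5$, so we may assume that $\nu(G)=9$. The even component then has order $2$ modulo $4$. If $G$ has at most one nontrivial odd component, it is one of
\[
K_{18},\quad K_{14}+K_5,\quad K_{10}+K_9,\quad K_6+K_{13},\quad K_2+K_{17},
\]
all of which appear in Proposition~\ref{prop:seeds}. Otherwise, $G$ is $K_{10}+2K_5$ or $K_6+3K_5$, which appear there as well, or it is one of
\[
K_6+K_9+K_5,\quad K_2+K_{13}+K_5,\quad K_2+2K_9,\quad K_2+K_9+2K_5,\quad K_2+4K_5 .
\]
Each of these five has a reduction to $K_2+2K_5$, so Lemma~\ref{lem:grow} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By Propositions~\ref{prop:necessary} and~\ref{prop:oneeven}, it remains to find a perfect odd cover of an admissible graph $G$ with at least two even components.

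If $H+K_{4j+1}$ has a perfect odd cover, where $H$ is a union of cliques and $j\ge0$, then so do $H+K_{4j}$ and $H+K_{4j+2}$. For the former, delete a vertex, which leaves $\nu$ unchanged. For the latter, add a vertex and a star centered at it, which raises both $\nu$ and the size of the cover by $1$.

Choose an even component $K$ of $G$ whose order is divisible by $4$ if there is one, and otherwise choose a smallest even component. Form $G'$ by replacing every other even component, of order $4j$ or $4j+2$, with $K_{4j+1}$. Then $G'$ is admissible and has exactly one even component. If $G'$ is not exceptional, we are done by Proposition~\ref{prop:oneeven} and the preceding paragraph.

Suppose that $G'$ is exceptional. Then $|K|\in\{2,6,10\}$, so every even component of $G$ has order $2$ modulo $4$ and at least $|K|$. We cannot have $|K|=10$, since a second even component of $G$ would give $G'$ a nontrivial odd component. If $|K|=6$, then $G=2K_6$. If $|K|=2$, then $G$ is $K_9+sK_2$ with $s\ge2$, or $K_{10}+sK_2$ with $s\ge1$. The graphs $2K_6$, $K_9+2K_2$, and $K_{10}+K_2$ appear in Proposition~\ref{prop:seeds}, and each further copy of $K_2$ is covered by one more biclique.
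\end{proof}

Question~5 of~\cite{B26} asks whether, for each $m$, some odd number of copies of $K_{2m}$ has a perfect odd cover. Theorem~\ref{thm:cliques} shows that the answer is negative.

\begin{cor}
For positive integers $t$ and $m$, the graph $tK_{2m}$ has a perfect odd cover if and only if $t\binom m2$ is even and $(t,m)\ne(1,5)$.
\end{cor}

For a general graph of full rank, Corollary~\ref{cor:fullrank} leaves two possible values of $b_2$, and we do not decide between them when $\gamma(G)>0$. Among unions of cliques of full rank with $\gamma>0$, only $K_{10}$ takes the larger value. This suggests the following question.

\begin{ques}
Are there only finitely many graphs $G$ with $r_2(G)=|G|$ and $\gamma(G)>0$ that have no perfect odd cover?
\end{ques}

\end{document}
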